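\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\usepackage{mathrsfs}

\newcommand{\scha}{\mathcal{A}}
\newcommand{\schr}{\mathcal{R}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\Num}{\textup{\textsf{N}}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\ba}{\mathbb{A}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\HH}{H}
\newcommand{\defi}[1]{{\textbf{\emph{#1}}}}
\newcommand{\funct}[1]{{\textup{\textbf{\textsf{#1}}}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
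\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Exceptional collections on Fano threefolds]
{The length of exceptional collections on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note disproves Przyjalkowski's conjecture on the maximal length of an exceptional collection on a Fano threefold. It also computes this length for most families of Picard rank at most two with non-trivial intermediate Jacobian.
\end{abstract}

\maketitle
\thispagestyle{plain}

\section{Introduction}
The derived category of a Fano threefold $X$ is usually studied by splitting off as many exceptional objects as one can find. It is much harder to show that no longer exceptional collection exists, because exceptional objects can be arbitrary complexes and a collection that cannot be extended need not have maximal length \cite{Ku13}.

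The rank of the numerical Grothendieck group gives the upper bound $2\rho+2$, where $\rho$ is the Picard rank of $X$. Mirror symmetry suggests a finer answer, since an ordinary double point in a fibre of a Landau--Ginzburg model produces an exceptional object in its Fukaya--Seidel category.

\begin{definition}
Let $X$ be a Fano threefold. We write $\omega(X)$ for the maximal length of an exceptional collection in $\Db(X)$, and $\omega_{\sho}(X)$ for the maximal length of one that ends with $\sho_X,\dots,\sho_X(m-1)$, where $m$ is the index of $X$. The number of fibres with ordinary double points in a general Landau--Ginzburg model of $X$ is denoted by $\varepsilon(X)$.
\end{definition}

\begin{conjecture}[{{Przyjalkowski \cite[Section 1]{Prz26}}}]\label{1_conj}
One has $\omega(X)=\omega_{\sho}(X)=\varepsilon(X)$ for every Fano threefold $X$ other than an intersection of a quadric and a cubic in $\bp^5$.
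\end{conjecture}

The exception is caused by the spinor bundles of the quadric, see \cite{KP21}. In \cite{Prz26}, the number $\varepsilon(X)$ is computed for $\rho=1$, and $\omega_{\sho}(X)=2$ is shown for the del Pezzo threefolds of degree at most four. The number $\omega(X)$ is determined there only when $X$ has a full exceptional collection.

The first result of this note is a counterexample. By a \defi{Verra threefold} we mean a smooth divisor of bidegree $(2,2)$ in $\bp^2\times\bp^2$.

\begin{theorem}[Theorem \ref{5_Verra}]\label{1_Verra}
Every Verra threefold $X$ satisfies $\omega(X)\geq\omega_{\sho}(X)\geq4$ and $\varepsilon(X)=3$. In particular, Conjecture \ref{1_conj} is false.
\end{theorem}

The second result gives upper bounds. The families of Picard rank two are numbered as in \cite{MM81}.

\begin{theorem}[Theorems \ref{5_rank-one} and \ref{5_rank-two}]\label{1_bound}
Let $X$ be a Fano threefold with $\rho\leq2$ and $b_3(X)\neq0$, outside the families \textup{2-6, 2-8, 2-15} and \textup{2-16}. Then $\omega(X)\leq2\rho$. Moreover, one has $\omega(X)=\omega_{\sho}(X)=2\rho$ in the following cases:
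\begin{enumerate}
	\item $\rho=1$, and $X$ has index two, or has index one and genus at least six;
	\item $X$ is an intersection of a smooth quadric and a cubic in $\bp^5$;
	\item $\rho=2$, and $X$ is also outside the families \textup{2-1, 2-2, 2-3, 2-5} and \textup{2-10}.
\end{enumerate}
\end{theorem}

\begin{remark}
One has $\varepsilon(X)=2$ in case (1) by \cite{Prz26}, so Conjecture \ref{1_conj} holds for these nine families. They include the cubic threefolds and the Gushel--Mukai threefolds. Case (3) consists of thirteen families, and it confirms the value $\omega=\omega_{\sho}=4$ predicted in \cite{Prz26} for the family 2-12.

We do not decide between $\omega=1$ and $\omega=2$ for the remaining threefolds of Picard rank one and genus at most five. For Verra threefolds, we only obtain $4\leq\omega\leq6$.
\end{remark}

Theorem \ref{1_Verra} rests on an explicit resolution of the mirror pencil. For Theorem \ref{1_bound}, we attach spherical twists on an anticanonical K3 surface to the components of a semiorthogonal decomposition. Too many components would express the multiplication by the canonical bundle as a product of reflections in roots, and a congruence modulo $12$ forbids this.

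The twists come from \cite{Add16}, and the orientation argument for components of rank one is due to Liu \cite[Proposition 4.4]{Liu26}. When $\rho=1$ and $b_3=0$, exceptional bases are studied in \cite{BP94,Nog94} and the associated twists in \cite{NVdB24}. The connection between Fano threefolds and modular groups is developed in \cite{Gol07}.

\subsection*{Organization}
The background is collected in Section 2. Section 3 proves the congruence and resolves two singularities. Section 4 turns the congruence into a bound for Fano threefolds of any Picard rank. Section 5 contains the proofs of Theorems \ref{1_Verra} and \ref{1_bound}.

\subsection*{Conventions}
The base field is $\bc$. Fano threefolds are smooth and functors are derived. In a semiorthogonal decomposition $\langle\scha_1,\dots,\scha_N\rangle$, the components are admissible and $\Hom(\scha_j,\scha_i)=0$ for $j>i$.

\section{Preliminaries}
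We fix a Fano threefold $X$ of Picard rank $\rho$ with canonical class $K_X$.

\subsection{Numerical Grothendieck groups}
For an admissible subcategory $\scha$ of $\Db(X)$, let $\Num(\scha)$ be the quotient of its Grothendieck group by the kernel of the Euler form $\chi$. We abbreviate $\Num(\Db(X))$ to $\Num(X)$. A semiorthogonal decomposition $\Db(X)=\langle\scha_1,\dots,\scha_N\rangle$ gives $\Num(X)=\bigoplus\Num(\scha_j)$, and the Euler form is block triangular for this sum.

\begin{proposition}\label{2_unimodular}
The group $\Num(X)$ has rank $2\rho+2$. The Euler form on $\Num(\scha)$ is unimodular for every admissible subcategory $\scha\subset\Db(X)$.
\end{proposition}

\begin{proof}
Choose a basis $D_1,\dots,D_\rho$ of $\Pic(X)=\HH^2(X,\bz)$. The group $\HH^4(X,\bz)$ is generated by classes of curves \cite{Voi06}, so there are one-cycles $\gamma_j$ with $D_i\cdot\gamma_j=\delta_{ij}$. Consider the classes
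$$[\sho_X],\quad[\sho_X(D_i)]-[\sho_X],\quad[\sho_{\gamma_j}],\quad[\sho_{\mathrm{pt}}],$$
where $[\sho_{\gamma_j}]$ is defined by linearity. Their Chern characters form a basis of the even rational cohomology, so they span a subgroup of finite index in $\Num(X)$. By Riemann--Roch, their Euler matrix is block anti-triangular and has determinant $\pm1$. Hence they form a basis of $\Num(X)$. The determinant for $\scha$ divides the one for $\Db(X)=\langle\scha^\perp,\scha\rangle$.
\end{proof}

\subsection{Anticanonical K3 surfaces}\label{2_K3}
The system $|-K_X|$ contains a smooth K3 surface $i\colon S\hookrightarrow X$ by \cite{Sho80}. Mukai vectors identify $\Num(S)$ with $\bz\oplus\Pic(S)\oplus\bz$, and the Euler form becomes
$$\chi_S\big((r,D,s),(r',D',s')\big)=rs'+r's-D\cdot D'.$$
This form has exactly two negative directions, so the oriented negative definite planes in $\Num(S)_{\br}$ fall into two connected families. An isometry \emph{preserves the orientation} if it does not exchange them.

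\begin{theorem}[\cite{HMS09}]\label{2_orientation}
The isometry of $\Num(S)$ induced by an autoequivalence of $\Db(S)$ preserves the orientation.
\end{theorem}

Restriction embeds $\Pic(X)$ in $\Pic(S)$, and the image is non-degenerate by the Hodge index theorem.

\begin{definition}
The \defi{anticanonical form} of $X$ is the integral quadratic form
$$q_X(D):=\tfrac12(D|_S)^2=-\tfrac12K_X\cdot D^2,\qquad D\in\Pic(X).$$
\end{definition}

The image of $i^*\colon\Num(X)\rightarrow\Num(S)$ lies in $M_X:=\bz\oplus\Pic(X)\oplus\bz$. The Koszul resolution of $\sho_S$ and Serre duality give
\begin{equation}\label{2_formulas}
\chi_S(i^*v,i^*v')=\chi(v,v')+\chi(v',v),\qquad x-i^*i_*x=x\otimes\sho_S(K_X)
\end{equation}
for $v,v'\in\Num(X)$ and $x\in\Num(S)$.

\subsection{Spherical functors}
Let $\funct{F}$ be a dg functor with both adjoints and let $\funct{R}$ be its right adjoint. Its \emph{twist} and \emph{cotwist} are
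$$\funct{T}_{\funct{F}}:=\Cone(\funct{F}\funct{R}\rightarrow\funct{Id}),\qquad\funct{C}_{\funct{F}}:=\Cone(\funct{Id}\rightarrow\funct{R}\funct{F})[-1].$$
The functor $\funct{F}$ is \defi{spherical} if both are equivalences \cite{AL17}.

\begin{proposition}[{{\cite[Proposition 2.1]{Add16}}}]\label{2_Addington}
If the cotwist of a spherical functor is a shift of the Serre functor of its source, then its restriction to any admissible subcategory is spherical.
\end{proposition}

\begin{example}\label{2_restriction}
The functor $i^*\colon\Db(X)\rightarrow\Db(S)$ is spherical with cotwist $-\otimes\sho_X(K_X)$, see \cite[Section 2]{Add16}. Hence its restriction to any admissible subcategory of $\Db(X)$ is spherical.
\end{example}

\subsection{Landau--Ginzburg models}\label{2_LG}
We follow \cite[Section 3]{Prz26}. A \defi{Calabi--Yau compactification} of a Laurent polynomial $f$ on $(\bc^\times)^3$ is a smooth threefold $Y$ with trivial canonical class, which contains the torus, together with a proper morphism $w\colon Y\rightarrow\ba^1$ extending $f$. The number of ordinary double points in a given fibre of $w$ does not depend on the choice of $Y$.

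The Landau--Ginzburg models of $X$ are such compactifications of its mirror Laurent polynomials. They vary with the complexified K\"ahler class and have $\rho-1$ moduli \cite{DHKOP}. For a complete intersection in a toric variety, the family is provided by Givental's construction \cite{Giv98}.

\begin{example}\label{2_Verra-model}
For a Verra threefold with K\"ahler parameters $\alpha,\beta\in\bc^\times$, Givental's model is the function $x_0+y_0$ on
$$\{x_0x_1x_2=\alpha,\quad y_0y_1y_2=\beta,\quad x_1+x_2+y_1+y_2=1\}.$$
Eliminating $x_0,y_0$ and homogenizing, one obtains the Laurent polynomial
$$f_{\alpha,\beta}=(x_1+x_2+y_1+y_2)^2\left(\frac{\alpha}{x_1x_2}+\frac{\beta}{y_1y_2}\right)$$
on the torus of $\bp^3$. The constant term of $f_{\alpha,\beta}^{\,n}$ is
$$n!\sum_{j+l=n}\frac{(2n)!}{(j!)^3(l!)^3}\,\alpha^j\beta^l.$$
For $\alpha=\beta=1$, this gives the regularized quantum period computed in \cite{CCGK16}, after the usual shift of the potential by a constant. Up to rescaling the potential, the model depends only on the modulus $\alpha/\beta$.
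\end{example}

\section{Technical preparations}
The two subsections below are independent of each other and involve no categories.

\subsection{A congruence for products of reflections}
Let $\Lambda$ be a non-degenerate even lattice and set $q(D)=D^2/2$. We equip $M=\bz\oplus\Lambda\oplus\bz$ with the form
$$b\big((r,D,s),(r',D',s')\big)=rs'+r's-D\cdot D'.$$
A \emph{root} is a vector $\delta\in M$ with $b(\delta,\delta)=2$, and its reflection is $s_\delta(x)=x-b(\delta,x)\delta$. Each $K\in\Lambda$ defines the isometry
$$t_K(r,D,s)=(r,\ D+rK,\ s+D\cdot K+rq(K)).$$

\begin{proposition}\label{3_congruence}
Let $k$ divide $12$, and let $\ell_1,\ell_2\colon\Lambda\rightarrow\bz$ be linear forms with $q\equiv\ell_1\ell_2\pmod k$. If $t_K$ is a product of reflections in roots, then
$$\ell_1(K)+\ell_2(K)\equiv0\pmod k.$$
\end{proposition}

\begin{proof}
Set $R=\bz/k$ and write $\bar B$ for the adjugate of $B\in\Mat_2(R)$. The bilinear form $h(A,B)=\det(A+B)-\det A-\det B$ satisfies $h(A,B)I=A\bar B+B\bar A$. Define
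$$\mu\colon M\rightarrow\Mat_2(R),\qquad(r,D,s)\mapsto\begin{pmatrix}s&\ell_1(D)\\ \ell_2(D)&r\end{pmatrix}.$$
The assumption gives $\det\mu(x)=b(x,x)/2$ in $R$, and hence $h(\mu(x),\mu(y))=b(x,y)$.

We first transport isometries of $M$ to $\Mat_2(R)$. Let $\Gamma$ be the group of isometries $g$ of $M$ with $(g-1)M^\vee\subset M$. Given $B\in\Mat_2(R)$, choose $\xi\in M^\vee$ lifting the functional $h(\mu(-),B)\colon M\rightarrow R$, and set
$$\theta_g(B):=B+\mu\big((g-1)\xi\big).$$
This is well defined, since $\xi$ is unique modulo $kM^\vee$. The functional attached to $\theta_g(B)$ lifts to $g\xi$, so $\theta_{g'}\theta_g=\theta_{g'g}$ for $g,g'\in\Gamma$.

Let $\delta$ be a root and put $A=\mu(\delta)\in\SL_2(R)$. Then $s_\delta\in\Gamma$ and
$$\theta_{s_\delta}(B)=B-h(A,B)A=-A\bar BA.$$
Thus a product of two reflections acts by $B\mapsto A_1A_2^{-1}BA_2^{-1}A_1$. Since $\det t_K=1$, the number of reflections in a factorization of $t_K$ is even. It follows that
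\begin{equation}\label{3_first}
\theta_{t_K}(B)=GBG',
\end{equation}
where $G,G'\in\SL_2(R)$ have the same class in the abelianization.

We can also compute $\theta_{t_K}$ directly. With $p=(0,0,1)$, one has
$$t_K(x)=x+b(p,x)\,(0,K,q(K))-b\big((0,K,0),x\big)\,p.$$
Put $u=\ell_1(K)$ and $v=\ell_2(K)$, so that $q(K)=uv$ in $R$. The formula gives
\begin{equation}\label{3_second}
\theta_{t_K}\begin{pmatrix}s&x\\y&r\end{pmatrix}
=\begin{pmatrix}s+uy+vx+uvr&x+ur\\y+vr&r\end{pmatrix}
=U\begin{pmatrix}s&x\\y&r\end{pmatrix}U',
\end{equation}
where $U=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ and $U'=\left(\begin{smallmatrix}1&0\\v&1\end{smallmatrix}\right)$.

Comparing \eqref{3_first} and \eqref{3_second}, we get $U^{-1}GB=BU'G'^{-1}$ for all $B$. Therefore $U^{-1}G=U'G'^{-1}$ is a scalar $c$, and $c^2=1$ by taking determinants. So $G=cU$ and $G'=cU'$. In particular, $U$ and $U'$ have the same class in the abelianization of $\SL_2(R)$.

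For $k$ dividing $12$, it is classical that this abelianization is cyclic of order $k$, generated by $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Since $U=T^u$ and $U'$ is conjugate to $T^{-v}$, one has $u+v\equiv0\pmod k$.
\end{proof}

\subsection{Two local models}
The following hypersurfaces describe the singularities of the mirror pencil of a Verra threefold.

\begin{proposition}\label{3_toric}
The blow-up of $\{\sigma^2=abc\}\subset\ba^4$ along its reduced singular locus is a crepant resolution. Every critical point of the function $a$ on this resolution has value $0$, and none of them is isolated.
\end{proposition}

\begin{proof}
The singular locus has ideal $(\sigma,ab,bc,ca)$. The chart of the blow-up attached to $ab$ is $\ba^3$ with coordinates $(a,b,t)$, where $\sigma=abt$ and $c=abt^2$. The charts attached to $bc$ and $ca$ are symmetric to it. The chart attached to $\sigma$ is $\ba^3$ with coordinates $(A,B,C)$, where $(a,b,c,\sigma)=(BC,CA,AB,ABC)$.

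The residue form $da\wedge db\wedge d\sigma/ab$ pulls back to the standard volume form, up to sign, on each chart. So the resolution is crepant. The function $a$ is a non-constant monomial on each chart. Its critical locus is therefore a union of coordinate planes and axes, on which it vanishes.
\end{proof}

\begin{proposition}\label{3_cone}
Blow up the origin of $\{\sigma^2(u+v)=\nu uv\}\subset\ba^4$, and then blow up the reduced singular locus repeatedly. This process ends with a crepant resolution. Every critical point of the function $\nu$ on it has value $0$, and none of them is isolated.
\end{proposition}

\begin{proof}
The hypersurface is the cone over a cubic surface $\Sigma$. The singular points of $\Sigma$ are the three coordinate points with $\sigma=0$. On the chart $v=1$, the equation reads $\sigma^2(1+u)=\nu u$, which defines an $A_1$-point. The chart $u=1$ is symmetric. On the chart $\nu=1$, it reads $(u-\sigma^2)(v-\sigma^2)=\sigma^4$, which defines an $A_3$-point.

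The first blow-up is crepant and yields the total space of $\sho_\Sigma(-1)$. The subsequent ones pull this line bundle back to the minimal resolution $\widetilde\Sigma$. They are crepant because the singularities of $\Sigma$ are Du Val.

The function $\nu$ is linear on the fibres of the line bundle. Locally $\nu=tg$, where $t$ is the fibre coordinate and $g$ is a function on $\widetilde\Sigma$. Its critical locus is given by $g=0$ and $t\,dg=0$, so $\nu$ vanishes there. A critical point with $t\neq0$ lies on a fibre that is entirely critical. A critical point with $t=0$ lies on the critical curve $\{t=g=0\}$.
\end{proof}

\section{The general criterion}
In this section, $X$ is a Fano threefold of arbitrary Picard rank $\rho$, and $i\colon S\hookrightarrow X$ is as in Section \ref{2_K3}.

\subsection{Components of rank one}
The next argument is the one given in \cite[Proposition 4.4]{Liu26} for quasi-Enriques categories, applied here to the anticanonical restriction.

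\begin{proposition}\label{4_rank-one}
Let $\scha\subset\Db(X)$ be an admissible subcategory such that $\Num(\scha)=\bz v$ has rank one. Then $\chi(v,v)=1$.
\end{proposition}

\begin{proof}
The number $e=\chi(v,v)$ equals $\pm1$ by Proposition \ref{2_unimodular}. Let $\funct{F}$ be the restriction of $i^*$ to $\scha$, with right adjoint $\funct{R}$. The class $\delta=\funct{F}_*v$ satisfies $\chi_S(\delta,\delta)=2e$ by \eqref{2_formulas}. For $x\in\Num(S)$, write $\funct{R}_*x=cv$. Adjunction gives $ce=\chi_S(\delta,x)$, and so
$$(\funct{T}_{\funct{F}})_*x=x-c\delta=x-\frac{2\chi_S(\delta,x)}{\chi_S(\delta,\delta)}\,\delta.$$
If $e=-1$, then $\delta$ lies in a negative definite plane of $\Num(S)_{\br}$. The reflection above maps this plane to itself and reverses its orientation. But $\funct{T}_{\funct{F}}$ is an autoequivalence by Example \ref{2_restriction}, so this is ruled out by Theorem \ref{2_orientation}.
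\end{proof}

\subsection{The bound}
We call a component $\scha$ \defi{numerically non-zero} if $\Num(\scha)\neq0$.

\begin{proposition}\label{4_factorization}
If $\Db(X)$ has a semiorthogonal decomposition with $2\rho+2$ numerically non-zero components, then $t_{K_X}$ is a product of reflections in roots of $M_X$.
\end{proposition}

\begin{proof}
Set $N=2\rho+2$. Each of the numerically non-zero components has rank one. By Proposition \ref{4_rank-one}, they provide a basis $v_1,\dots,v_N$ of $\Num(X)$ with $\chi(v_j,v_j)=1$ and $\chi(v_l,v_j)=0$ for $l>j$. By \eqref{2_formulas}, the classes $\delta_j=i^*v_j$ are roots of $M_X$, and $\chi_S(\delta_j,\delta_l)=\chi(v_j,v_l)$ for $l>j$.

Take $x\in M_X$. Write $i_*x=\sum c_lv_l$ and put $x_j=x-\sum_{l>j}c_l\delta_l$. Adjunction gives
$$\chi_S(\delta_j,x_j)=\chi(v_j,i_*x)-\sum_{l>j}c_l\chi(v_j,v_l)=c_j,$$
so $s_{\delta_j}(x_j)=x_{j-1}$. Since $x_N=x$, one obtains
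$$s_{\delta_1}\cdots s_{\delta_N}(x)=x_0=x-i^*i_*x=x\otimes\sho_S(K_X)=t_{K_X}(x),$$
as claimed.
\end{proof}

\begin{theorem}\label{4_criterion}
Suppose that there are a divisor $k$ of $12$ and linear forms $\ell_1,\ell_2\colon\Pic(X)\rightarrow\bz$ such that
\begin{itemize}
	\item[(a)] $q_X\equiv\ell_1\ell_2\pmod k$;
	\item[(b)] the integer $\kappa:=\ell_1(-K_X)+\ell_2(-K_X)$ is not divisible by $k$.
\end{itemize}
Then every semiorthogonal decomposition of $\Db(X)$ has at most $2\rho+1$ numerically non-zero components, and $\omega(X)\leq2\rho$.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{2_unimodular}, \ref{4_factorization} and \ref{3_congruence}. If there were an exceptional collection of length $2\rho+1$, its orthogonal would have numerical rank one. Together they would form a decomposition with $2\rho+2$ numerically non-zero components.
\end{proof}

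\section{The applications}
We use the classification of Fano threefolds and their Hodge numbers as listed in \cite{IP99,MM81}.

\subsection{Picard rank one}
Let $\Pic(X)=\bz H$ and $-K_X=mH$ with $m>0$. Then $q_X(aH)=na^2$, where $n=mH^3/2$.

\begin{theorem}\label{5_rank-one}
Theorem \ref{1_bound} holds for $\rho=1$.
\end{theorem}

\begin{proof}
Take $k=12$, $\ell_1=a$ and $\ell_2=na$, so that $\kappa=m(n+1)$. Since $b_3(X)\neq0$, one has either $m=1$ and $1\leq n\leq9$, or $m=2$ and $1\leq n\leq4$. Hence $0<\kappa\leq10$, and Theorem \ref{4_criterion} gives $\omega(X)\leq2$.

The inequality $\omega_{\sho}(X)\geq2$ is known in cases (1) and (2), see \cite[Sections 1 and 2]{Prz26}. The exceptional pair is $(\sho_X,\sho_X(H))$ for index two. For index one, it consists of a Mukai bundle or a spinor bundle, followed by $\sho_X$.
\end{proof}

\begin{remark}
The four families with $b_3=0$ have $(m,n)=(4,2)$, $(3,3)$, $(2,5)$ and $(1,11)$. They have full exceptional collections, and indeed $\kappa=12$ for each of them.
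\end{remark}

\subsection{Picard rank two}
There are twenty-two families with $\rho=2$ and $b_3\neq0$, and Theorem \ref{1_bound} concerns eighteen of them. In sixteen of these, $X$ is the blow-up of a Fano threefold $V$ of Picard rank one along a smooth curve of degree $d$ and genus $g$. Let $H,m,n$ be the invariants of $V$ and let $E$ be the exceptional divisor. Then $-K_X=mH-E$, $H^2E=0$, $HE^2=-d$ and $E^3=2-2g-md$. Therefore
\begin{equation}\label{5_form}
q_X(aH+bE)=na^2+dab+(g-1)b^2.
\end{equation}
We write $Q$ for the quadric and $Y_j$ for a del Pezzo threefold of degree $j$. The pair $(m,n)$ equals $(4,2)$ for $\bp^3$, $(3,3)$ for $Q$, and $(2,j)$ for $Y_j$.

\begin{theorem}\label{5_rank-two}
Theorem \ref{1_bound} holds for $\rho=2$.
\end{theorem}

\begin{proof}
We verify the assumptions of Theorem \ref{4_criterion}. If $g=1$, then \eqref{5_form} equals $a(na+db)$. We take $k=12$, and $\kappa=m(n+1)-d$ has the following values.
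$$\begin{array}{c|ccccccccc}
\text{family}&\text{2-1}&\text{2-3}&\text{2-5}&\text{2-10}&\text{2-14}&\text{2-17}&\text{2-23}&\text{2-25}&\text{2-28}\\ \hline
V&Y_1&Y_2&Y_3&Y_4&Y_5&Q&Q&\bp^3&\bp^3\\
d&1&2&3&4&5&5&4&4&3\\
\kappa&3&4&5&6&7&7&8&8&9
\end{array}$$
For the other seven blow-ups, we use the following data.
$$\begin{array}{c|ccc|c|ccc|c}
\text{family}&V&d&g&q_X&k&\ell_1&\ell_2&\kappa\\ \hline
\text{2-4}&\bp^3&9&10&2a^2+9ab+9b^2&12&a+3b&2a+3b&6\\
\text{2-7}&Q&8&5&3a^2+8ab+4b^2&12&a+2b&3a+2b&8\\
\text{2-9}&\bp^3&7&5&2a^2+7ab+4b^2&2&a&b&3\\
\text{2-11}&Y_3&1&0&3a^2+ab-b^2&3&b&a-b&2\\
\text{2-12}&\bp^3&6&3&2a^2+6ab+2b^2&2&b&0&-1\\
\text{2-13}&Q&6&2&3a^2+6ab+b^2&3&b&b&-2\\
\text{2-19}&Y_4&1&0&4a^2+ab-b^2&4&b&a-b&2
\end{array}$$

The families 2-2 and 2-18 consist of double covers $\pi\colon X\rightarrow\bp^1\times\bp^2$, branched in bidegree $(2,4)$ and $(2,2)$ respectively. Let $F$ and $H$ be the pullbacks of the hyperplane classes of $\bp^1$ and $\bp^2$. For 2-2, one has $-K_X=H+F$ and $q_X(aH+bF)=a(a+2b)$, so $\kappa=4$. For 2-18, one has $-K_X=2H+F$ and $q_X(aH+bF)=a(a+4b)$, so $\kappa=8$. We take $k=12$ in both cases. This proves $\omega(X)\leq4$ for all eighteen families.

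It remains to find collections of length four in case (3). If $V$ is $\bp^3$, $Q$ or $Y_5$, we pull back a full exceptional collection containing $\sho_V$. For 2-11 and 2-19, Orlov's blow-up formula adds two exceptional objects to $(\sho_X,\sho_X(H))$. For 2-18, the line bundles
$$\sho_X,\quad\sho_X(F),\quad\sho_X(H),\quad\sho_X(H+F)$$
form an exceptional collection, by $\pi_*\sho_X=\sho\oplus\sho(-1,-1)$ and the K\"unneth formula. All these threefolds have index one and all these collections contain $\sho_X$. Mutating the objects that follow $\sho_X$ to its left gives $\omega_{\sho}(X)\geq4$.
\end{proof}

\subsection{Verra threefolds}
Let $X\subset\bp^2\times\bp^2$ be a Verra threefold. It has index one, and it belongs to the family 2-6.

\begin{proposition}\label{5_collection}
The line bundles
\begin{equation}\tag{$\star$}\label{5_star}
\sho_X,\quad\sho_X(0,1),\quad\sho_X(1,0),\quad\sho_X(2,0)
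\end{equation}
form an exceptional collection.
\end{proposition}

\begin{proof}
Line bundles on a Fano variety are exceptional. So it suffices to show that $\sho_X(a,b)$ has no cohomology for
$$(a,b)=(0,-1),\ (-1,0),\ (-2,0),\ (-1,1),\ (-2,1).$$
This sheaf is the cokernel of an injection $\sho(a-2,b-2)\rightarrow\sho(a,b)$ on $\bp^2\times\bp^2$. In each of the five cases, both $(a,b)$ and $(a-2,b-2)$ have an entry in $\{-1,-2\}$. Hence both line bundles have no cohomology.
\end{proof}

We now count the double points of the models in Example \ref{2_Verra-model}.

\begin{proposition}\label{5_model}
Suppose that $\alpha\neq\pm\beta$. Then $f_{\alpha,\beta}$ has a Calabi--Yau compactification $(Y,w)$ such that
\begin{enumerate}
	\item the fibre $w^{-1}(0)$ has no isolated singular point;
	\item exactly three other fibres are singular, and the singular locus of each of them is a single ordinary double point.
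\end{enumerate}
\end{proposition}

\begin{proof}
Set $\sigma=x_1+x_2+y_1+y_2$, $u=\beta x_1x_2$ and $v=\alpha y_1y_2$. The closure of the graph of $f_{\alpha,\beta}/(\alpha\beta)$ is the hypersurface
$$Z=\{\sigma^2(u+v)=\nu uv\}\subset\bp^3\times\ba^1_\nu.$$
It is proper over $\ba^1$, and its dualizing sheaf is trivial. Over the torus $\{uv\neq0\}$ it is the graph itself.

Let $(p,\nu_0)$ be a point of $Z$ with $uv=0$. We work in an affine chart of $\bp^3$ around $p$ and distinguish three cases.
\begin{itemize}
	\item[(a)] Suppose that $u+v\neq0$ at $p$. Then $\sigma=0$, and by symmetry we can assume that $x_1=0$ and $y_1y_2\neq0$. If $x_2=0$, put $c=x_2$. Otherwise, choose a function $c$ with $c(p)\neq0$ that completes $\sigma,x_1$ to a local coordinate system. In both cases, $\sigma$, $c$ and $b=uv/(c(u+v))$ are local coordinates at $p$. The equation of $Z$ becomes $\sigma^2=\nu bc$, as in Proposition \ref{3_toric}.
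	\item[(b)] Suppose that $u=v=0$ and $\sigma\neq0$ at $p$. The differential of the equation along $\bp^3$ is $\sigma^2\,d(u+v)$. It is non-zero because the quadric $u+v=0$ is smooth. So $Z\rightarrow\ba^1$ is smooth at this point.
	\item[(c)] Suppose that $u=v=\sigma=0$ at $p$. Then exactly one $x_j$ and one $y_l$ vanish, which leaves four such points $p$. The functions $u,v,\sigma$ are local coordinates there, so $Z$ is locally the cone in Proposition \ref{3_cone}.
\end{itemize}

Blow up the four points $(p,0)$ from case (c), and then blow up the reduced singular locus until the result $Y$ is smooth. These operations are local in the analytic topology. Hence Propositions \ref{3_toric} and \ref{3_cone} show that the process stops and that $Y\rightarrow Z$ is crepant. The torus is unchanged, so $Y$ with $w=\alpha\beta\nu$ is a Calabi--Yau compactification. By the same propositions and case (b), every critical point of $w$ outside the torus has value $0$ and is not isolated.

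On the torus, one has $f_{\alpha,\beta}=\alpha\beta\,\sigma^2(u+v)/uv$. Since the quadric $u+v=0$ is smooth, the critical points with value $0$ form the surface $\sigma=0$. This proves (1).

For the other critical points we can normalize $\sigma=1$. The Lagrange equations for $\alpha/(x_1x_2)+\beta/(y_1y_2)$ on this hyperplane give
$$x_1=x_2=s,\qquad y_1=y_2=t,\qquad s+t=\tfrac12,\qquad\alpha t^3=\beta s^3.$$
Fix a cube root $A$ of $\alpha$. The solutions correspond to the three cube roots $B$ of $\beta$, via
$$s=\frac{A}{2(A+B)},\qquad t=\frac{B}{2(A+B)}.$$
Here $A+B\neq0$ because $\alpha\neq-\beta$. The critical values $4(A+B)^3$ are pairwise distinct because $\alpha\neq\beta$.

Finally, write $x_{1},x_2=s\pm\xi$ and $y_{1},y_2=t\pm\eta$ with $t=\frac12-s$. In the coordinates $(\xi,\eta,s)$, the Hessian at a critical point is diagonal with entries
$$\frac{2\alpha}{s^4},\qquad\frac{2\beta}{t^4},\qquad\frac{6\alpha}{s^4}+\frac{6\beta}{t^4}=\frac{96(A+B)^5}{AB}.$$
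They are non-zero, which proves (2).
\end{proof}

\begin{theorem}[Theorem \ref{1_Verra}]\label{5_Verra}
One has $\omega(X)\geq\omega_{\sho}(X)\geq4$ and $\varepsilon(X)=3$.
\end{theorem}

\begin{proof}
Twisting \eqref{5_star} by $\sho_X(-2,0)$ gives an exceptional collection of length four that ends with $\sho_X$. The value of $\varepsilon(X)$ follows from Proposition \ref{5_model} and Section \ref{2_LG}.
\end{proof}

\subsection{Some further observations}
Although we do not determine $\omega(X)$ for a Verra threefold, the collection \eqref{5_star} cannot be improved by adding objects to it.

\begin{proposition}
The right orthogonal $\schr$ of \eqref{5_star} has no admissible subcategory of numerical rank one. In particular, \eqref{5_star} is not part of a longer exceptional collection.
\end{proposition}

\begin{proof}
The first projection has a singular fibre, so some fibre contains a line $L$. Let $x=[\sho_L(-1)]$. Then $\chi(x,x)=0$. For a bundle $F$ of rank $r$ and degree $e$ on $L$, one has $\chi(F,x)=-e$ and $\chi(x,F)=e+r$.

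Let $g_j$ be the class of $(\sho(j)\boxtimes\Omega_{\bp^2}(1))|_X$. For bundles $F,F'$ on $\bp^2$, one has
$$\chi\big((F\boxtimes F')|_X\big)=\chi(F)\chi(F')-\chi(F(-2))\chi(F'(-2)).$$
On $\bp^2$, one has $\chi(\Omega(l))=l^2-1$ and $\chi(\Omega^\vee\otimes\Omega(l))=2(l+1)(l+2)-3$. These formulas show that $g_0-x$ and $g_1-3x$ are right orthogonal to \eqref{5_star}, and that their Euler matrix is
$$\begin{pmatrix}-1&-1\\-1&-5\end{pmatrix}.$$
Since $\Num(\schr)$ has rank two, its Euler form is negative definite. The first assertion now follows from Proposition \ref{4_rank-one}. A longer collection containing \eqref{5_star} would give an exceptional object of $\schr$ by mutation.
\end{proof}

Theorem \ref{4_criterion} also gives sharp bounds in higher Picard rank.

\begin{example}
Let $X\subset(\bp^1)^4$ be a smooth divisor of multidegree $(1,1,1,1)$, so that $\rho=4$. In the basis of hyperplane classes, one has $-K_X=(1,1,1,1)$ and $q_X=2\sum_{j<l}a_ja_l$. Taking $k=2$, $\ell_1=a_1$ and $\ell_2=0$ gives $\omega(X)\leq8$. Equality holds because $X$ is a blow-up of $(\bp^1)^3$.
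\end{example}

\end{document}
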